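\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[The First Dirac Eigenvalue: a Short Proof]
{A Short Proof of Milhorat's Formula for the First Dirac Eigenvalue
of a Compact Spin Symmetric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the root system, of Milhorat's
formula for the first Dirac eigenvalue of a compact spin symmetric
space $G/K$ with $\operatorname{rank}G=\operatorname{rank}K$.
\end{abstract}

\maketitle

\section{Introduction}

On a compact spin symmetric space $G/K$, finding the spectrum of the
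Dirac operator amounts to solving a branching problem from $G$ to $K$.
That problem is usually hard. When the two groups have the same rank,
however, J.-L.~Milhorat showed that the eigenvalue of least absolute
value can be read off from the spin representation of $K$ alone. This
note gives a simpler proof of his theorem.

\begin{theo}[Milhorat \cite{Mil05}]\label{main}
Consider a compact, simply connected, irreducible symmetric space
$G/K$ of dimension $n$, where $G$ is compact and simply connected and
the metric comes from the negative of the Killing form of $G$. Suppose
that $G/K$ is spin and that
$\operatorname{rank}G=\operatorname{rank}K$. If
$\beta_1,\ldots,\beta_p$ are the highest weights of the irreducible
components of the spin representation of $K$, then the first
eigenvalue $\lambda_1$ of the Dirac operator satisfies
\begin{equation}\label{formula}
\lambda_1^2=2\min_{1\leq k\leq p}\|\beta_k\|^2+n/8\,,
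\end{equation}
the norm on weights being induced by the same form.
\end{theo}

The proof in \cite{Mil05} starts from Parthasarathy's description
\cite[Lemma~2.2]{Par} of the $\beta_k$ as the weights
$w\cdot\delta_G-\delta_K$, where $\delta_G$, $\delta_K$ are the
half-sums of positive roots and $w$ runs through a subset of the Weyl
group of $G$. The difficult step is to show that
$\delta_G-w^{-1}\cdot\delta_K$ is $G$-dominant for a $w$ realizing the
minimum. Milhorat later found a gap in that step and gave another
argument in the appendix of \cite{Mil14}. That argument rests on a
description of all the $\beta_k$ of minimal norm, and separates cases
according to the ratio of root lengths, with explicit root data for
$\mathrm{G}_2/\mathrm{SO}_4$.

Here we choose the positive roots of $K$ first, and then order the
roots of $G$ so that $\delta_K$ is $G$-dominant. The dominance of
$\delta_G-\delta_K$ then follows by expanding a single coroot in
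simple coroots (Lemma~\ref{dom}), with no reference to spinors or to a
minimum. Parthasarathy's description of the $\beta_k$ is not needed at
any point, nor is any choice of Weyl group element or any discussion
of root lengths.

\begin{remark}
The plan of the proof, which is to exhibit one representation of $G$
and to bound the Casimir eigenvalues of all the others, is that of
\cite{Mil05}. So is the use of a simple root of $K$ making an acute
angle with a given root. The idea of Lemma~\ref{short}, maximizing the
scalar product with $\delta_K$, comes from \cite[\S3]{Mil06} and
\cite[\S2.3]{Mil14}. Orderings adapted to $\delta_K$ are familiar from
Vogan's theory of lowest $K$-types \cite{Vog}, and
inequality~\eqref{key} below is modelled on Dynkin's bound for the
labels of a weighted Dynkin diagram \cite{Dyn}. No result of these
five papers is assumed.
\end{remark}

\section{The Dirac Spectrum of a Compact Spin Symmetric Space}

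This section lists the standard facts that we use. The hypotheses are
those of Theorem~\ref{main}; in particular $K$ is connected. Write
$\fg=\fk\oplus\fp$ for the Cartan decomposition, and fix a maximal
torus $T$ of $K$, which is also maximal in $G$. The set of roots of
$G$ splits as $\Phi_G=\Phi_K\sqcup\Phi_{\fp}$, according to whether
the root space lies in $\fk_{\mathbb C}$ or in $\fp_{\mathbb C}$. Fix
a positive system $\Phi_K^+$ of $\Phi_K$, with half-sum $\delta_K$.
All scalar products and Casimir operators are defined by the negative
of the Killing form of $G$.

For a root $\alpha$, put $\alpha^\vee=2\alpha/\|\alpha\|^2$. Recall
that if a positive system has simple roots $\theta_1,\ldots,\theta_r$
and half-sum $\delta$, then $\ip{\delta}{\theta_i^\vee}=1$ and
$\ip{\theta_i}{\theta_j}\leq0$ for $i\neq j$. Moreover the
$\theta_j^\vee$ form a base of the dual root system, so the coroot of
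a positive root is a combination of the $\theta_j^\vee$ with
nonnegative integer coefficients, cf.~\cite[Chap.~V]{Ser}.

Let $V$ be an irreducible complex representation of $G$, and let $c_V$
be its Casimir eigenvalue. If $\delta$ is the half-sum of \emph{any}
positive system of $\Phi_G$, then
\begin{equation}\label{cas}
c_V\geq\ip{\mu}{\mu+2\delta}\qquad\text{for every weight $\mu$ of $V$,}
\end{equation}
with equality when $\mu$ is the highest weight for that system,
cf.~\cite[\S13.4, Lemma~C, and \S\S21--22]{Hum}.

Since $G/K$ is spin, the isotropy representation lifts to
$K\to\mathrm{Spin}(\fp)$, cf.~\cite{CG}, so $K$ acts on the spinor
space $\Sigma$ of $\fp$. This is the spin representation of $K$. As
the weights of $\fp_{\mathbb C}$ are the elements of $\Phi_{\fp}$,
the weights of $\Sigma$ are the vectors
\begin{equation}\label{weights}
\frac12\sum_{\alpha\in\Phi_{\fp}^+}\varepsilon_\alpha\,\alpha\,,
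\qquad\varepsilon_\alpha=\pm1\,,
\end{equation}
where $\Phi_{\fp}^+$ consists of one root from each pair $\pm\alpha$
in $\Phi_{\fp}$.

The scalar curvature of $G/K$ is $\mathrm{Scal}=n/2$. By
Parthasarathy's formula \cite{Par}, the square of the Dirac operator
$\D$ is the Casimir operator of $G$ plus $\mathrm{Scal}/8$. The
Peter--Weyl theorem then gives
\begin{equation}\label{spec}
\mathrm{Spec}(\D^2)=
\{\,c_V+n/16\;;\;V\text{ irreducible},\ \Hom_K(V,\Sigma)\neq0\,\}\,,
\end{equation}
cf.~\cite{BHMMM} or \cite{Gin}. The constant $\mathrm{Scal}/8$ is the
Casimir operator of $\fk$ on $\Sigma$. Indeed, if $(e_i)$ is an
orthonormal basis of $\fp$, then $X\in\fk$ acts on $\Sigma$ as the
Clifford element $\frac14\sum_{i,j}\ip{X}{[e_i,e_j]}\,e_ie_j$, so that
Casimir operator equals
$$
-\frac1{16}\sum_{i,j,k,l}\ip{[e_i,e_j]}{[e_k,e_l]}\,e_ie_je_ke_l
=\frac18\sum_{i,j}\|[e_i,e_j]\|^2=\frac{\mathrm{Scal}}8\,.
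$$
(The terms of degree four cancel by the Jacobi identity, and those of
degree two by the symmetry between the pairs $(i,j)$ and $(k,l)$.)
Evaluating it on each irreducible component of $\Sigma$, we get
\begin{equation}\label{const}
\|\beta_k\|^2+2\,\ip{\beta_k}{\delta_K}=n/16\,,\qquad k=1,\ldots,p\,.
\end{equation}

\section{Proof of the theorem}

The vector $\delta_K$ lies in the closure of some Weyl chamber of $G$.
We may therefore choose a positive system $\Phi_G^+$ of $\Phi_G$ such
that
\begin{equation}\label{choice}
\ip{\delta_K}{\alpha}\geq0\qquad\text{for all }\alpha\in\Phi_G^+\,.
\end{equation}
It contains $\Phi_K^+$, because $\ip{\delta_K}{\alpha}>0$ for
$\alpha\in\Phi_K^+$. Let $\delta_G$ be its half-sum, and set
$$
\Phi_{\fp}^+:=\Phi_G^+\cap\Phi_{\fp}\,,\qquad
\delta_{\fp}:=\delta_G-\delta_K
=\frac12\sum_{\alpha\in\Phi_{\fp}^+}\alpha\,.
$$

\begin{lem}\label{dom}
The vector $\delta_{\fp}$ is dominant for $\Phi_G^+$.
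\end{lem}

\begin{proof}
Let $\theta_1,\ldots,\theta_r$ be the simple roots of $\Phi_G^+$.
Since $\ip{\delta_G}{\theta_i^\vee}=1$, the claim is that, for each
$i$,
\begin{equation}\label{key}
\ip{\delta_K}{\theta_i^\vee}\leq1\,.
\end{equation}
We may assume that $\ip{\delta_K}{\theta_i}>0$. As $\delta_K$ is a
nonnegative combination of the simple roots of $K$, one of them, say
$\alpha$, satisfies $\ip{\alpha}{\theta_i}>0$. Since
$\alpha\in\Phi_G^+$, we have $\alpha^\vee=\sum_jm_j\theta_j^\vee$ with
integers $m_j\geq0$. Here $m_i\geq1$, because
$\ip{\theta_j^\vee}{\theta_i}\leq0$ for $j\neq i$. By \eqref{choice},
\[
1=\ip{\delta_K}{\alpha^\vee}=\sum_jm_j\ip{\delta_K}{\theta_j^\vee}
\geq\ip{\delta_K}{\theta_i^\vee}\,.\qedhere
\]
\end{proof}

\begin{lem}\label{short}
The vector $\delta_{\fp}$ is one of the $\beta_k$, and
$\|\delta_{\fp}\|=\min_k\|\beta_k\|$.
\end{lem}

\begin{proof}
By \eqref{weights} and \eqref{choice}, $\delta_{\fp}$ is a weight of
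$\Sigma$, and it maximizes $\ip{\mu}{\delta_K}$ among all weights
$\mu$ of $\Sigma$. Adding a root $\alpha\in\Phi_K^+$ strictly
increases this scalar product, so $\delta_{\fp}+\alpha$ is not a
weight of $\Sigma$. Thus a nonzero vector of weight $\delta_{\fp}$ is
a highest weight vector for $K$. By \eqref{const}, a $\beta_k$ which
maximizes $\ip{\beta_k}{\delta_K}$ minimizes $\|\beta_k\|$.
\end{proof}

The right-hand side of \eqref{formula} is therefore
$2\|\delta_{\fp}\|^2+n/8$.

\begin{lem}\label{upper}
The number $2\|\delta_{\fp}\|^2+n/8$ belongs to
$\mathrm{Spec}(\D^2)$.
\end{lem}

\begin{proof}
Being a weight of $\Sigma$, $\delta_{\fp}$ comes from a character of
$T$. So, by Lemma~\ref{dom}, it is the highest weight of an
irreducible representation $V$ of $G$. Since
$\Phi_K^+\subset\Phi_G^+$, a highest weight vector of $V$ generates
under $K$ an irreducible representation of highest weight
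$\delta_{\fp}$. By Lemma~\ref{short}, this representation also occurs
in $\Sigma$, so $\Hom_K(V,\Sigma)\neq0$. Finally, \eqref{const} gives
$$
c_V=\ip{\delta_{\fp}}{\delta_{\fp}+2\delta_K+2\delta_{\fp}}
=n/16+2\|\delta_{\fp}\|^2\,,
$$
and we conclude by \eqref{spec}.
\end{proof}

\begin{lem}\label{lower}
Every eigenvalue of $\D^2$ is at least $2\|\delta_{\fp}\|^2+n/8$.
\end{lem}

\begin{proof}
Let $V$ be an irreducible representation of $G$ with
$\Hom_K(V,\Sigma)\neq0$. Then some $\beta=\beta_k$ is a weight of $V$.
Let $\delta$ be the half-sum of a positive system of $\Phi_G$ for
which $\beta$ is dominant. By \eqref{weights}, $\delta_K+\beta$ has
the form $\frac12\sum_{\alpha\in\Phi_G^+}\pm\alpha$, so
$$
\ip{\beta}{\delta}=\frac12\sum_{\alpha\in\Phi_G^+}|\ip{\beta}{\alpha}|
\geq\ip{\beta}{\delta_K+\beta}\,.
$$
Now \eqref{cas}, \eqref{const} and Lemma~\ref{short} give, in turn,
$$
c_V\geq\|\beta\|^2+2\,\ip{\beta}{\delta_K+\beta}
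=n/16+2\|\beta\|^2\geq n/16+2\|\delta_{\fp}\|^2\,,
$$
and we conclude again by \eqref{spec}.
\end{proof}

Lemmas~\ref{short}, \ref{upper} and \ref{lower} together prove
Theorem~\ref{main}.

\begin{remark}
The expressions for $\lambda_1^2$ in terms of the Weyl group $W_G$,
given in \cite{Mil05} and \cite{Mil06}, follow as well. Let $P$ be any
positive system of $\Phi_G$ containing $\Phi_K^+$, with half-sum
$\delta_P$. The vectors $w\cdot\delta_P$, $w\in W_G$, are the
half-sums of all the positive systems. By \eqref{choice},
$\ip{w\cdot\delta_P}{\delta_K}$ attains its maximum when
$w\cdot P=\Phi_G^+$. Expanding $\|\delta_G-\delta_K\|^2$, we obtain
$$
\lambda_1^2=2\|\delta_P\|^2+2\|\delta_K\|^2
-4\max_w\,\ip{w\cdot\delta_P}{\delta_K}+n/8\,,
$$
whether $w$ runs through all of $W_G$ or only through the elements
with $w\cdot P\supset\Phi_K^+$.
\end{remark}

\end{document}
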